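\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{xcolor}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\qq}{\mathfrak{q}^+}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}^+_n}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ch}{\mathsf{ch}}
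\newcommand{\SD}{\mathsf{SD}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\quand}{\quad\text{and}\quad}

\begin{document}
\title{A short proof of the highest weight theorem \\ for extended queer crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg and Tong showed that connected normal $\qq_n$-crystals are classified by their highest weights and have Schur $Q$-polynomials as characters. This article gives a short proof of their theorem that works directly with words. Two explicit automorphisms, acting on words of lengths two and four, move every connected component to a standard one, and the Cauchy identity then determines its character. We need no shifted insertion algorithm and no crystal operators on shifted tableaux. The corresponding theorem of Grantcharov et al.\ for $\q_n$-crystals is not assumed, and follows as a by-product.
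\end{abstract}

\section{Introduction}

\subsection{Overview}

A \defn{crystal} is a directed graph with labeled edges and weighted vertices, modeled on the crystal basis of a quantum group representation. Given a standard crystal and a tensor product rule, one calls a crystal \defn{normal} if each of its components occurs in a tensor power of the standard crystal. For $\gl_n$, the characters of the connected normal crystals are the Schur polynomials. For the queer Lie superalgebra $\q_n$ they are the Schur $P$-polynomials, by work of Grantcharov et al.\ \cite{GJKKK,GJKKK15}.

Marberg and Tong \cite{MT1} introduced a third family, the \defn{$\qq_n$-crystals}, to do the same for Schur $Q$-polynomials. We recall the definitions in Section~\ref{words-sect}. Our purpose is to reprove their main result.

\begin{theorem}[{\cite[Thm.~1.5]{MT1}}]\label{main-thm}
Let $n$ be a positive integer.
\begin{enumerate}
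\item[(a)] Every connected normal $\qq_n$-crystal has exactly one $\qq_n$-highest weight element. Its weight is a strict partition $\lambda\in\NN^n$, and the character of the crystal is $Q_\lambda(x_1,\dots,x_n)$.
\item[(b)] Every strict partition in $\NN^n$ is the highest weight of some connected normal $\qq_n$-crystal.
\item[(c)] Two finite normal $\qq_n$-crystals are isomorphic exactly when their characters agree.
\end{enumerate}
\end{theorem}

The proof has three steps. First, every component of a tensor power contains a \defn{strict word}, which records a way of building a shifted diagram one box at a time. Second, two local automorphisms sort any strict word into decreasing order, so each component is isomorphic to a standard one. Third, the strict words in a product of one-row crystals are in evident bijection with shifted tableaux. This bijection gives both the uniqueness of highest weight elements and the character formula.

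From \cite{MT1} we take only definitions. The results that we quote are textbook facts about RSK and $\gl_n$-crystals of words, listed in Section~\ref{gl-sect}, and the Cauchy identity \eqref{cauchy-eq}.

\subsection{Comparison with earlier work}

The proof in \cite{MT1} passes from words to factorized involution words and then, by a shifted Edelman--Greene insertion, to the crystals of shifted tableaux. Marberg and Tong later found a shorter proof \cite{MT2}. It puts a crystal structure on primed decomposition tableaux, identifies the highest weight elements, and shows that a primed version of the insertion scheme in \cite{GJKKK} is compatible with the crystal operators. Both proofs build on the existing theory of $\q_n$-crystals. Here all of this is replaced by the finite check in Proposition~\ref{theta-prop} and a few short inductions. In exchange, we do not obtain the tableau models that are among the aims of \cite{MT1,MT2}.

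Several of our ingredients are known, although we prove what we use.
\begin{itemize}
\item The four-letter relations in Section~\ref{local-sect} are Serrano's shifted plactic relations \cite[Thm.~1.4]{Serrano}. The $\q_n$-crystal isomorphism that they define is the \defn{queer Knuth relation} of \cite[Prop.~3.3]{GJKKK}, and versions of the relations for primed words appear in \cite[\S3.6]{MT2}. In those two papers the relations come after the classification of normal crystals. We verify them first and deduce the classification.
\item Up to conventions, strict words are the \defn{strict reverse lattice permutations} of \cite[\S1]{GJKKK}, where the unprimed case of Proposition~\ref{strict-prop} is derived from \cite{GJKKK15}.
\item Lemma~\ref{sort-lem} is a form of Haiman's theorem \cite{Haiman} that standard shifted tableaux of one shape are connected by elementary dual equivalences. The induction on corners is the usual one; compare \cite[Thm.~4.3]{Assaf}.
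\item The one-row crystals $\cH_k$, and the idea of locating a crystal of highest weight $\lambda$ in their tensor product by triangularity, come from \cite[\S7.3]{MT1}.
\end{itemize}

\subsection{Outline}

Sections~\ref{prelim-sect} and \ref{words-sect} fix notation for shifted tableaux and for crystals of words. Section~\ref{highest-sect} identifies the highest weight elements. Section~\ref{morphisms-sect} constructs the local automorphisms, and Section~\ref{normal-sect} completes the proof of Theorem~\ref{main-thm}.

\section{Preliminaries}\label{prelim-sect}

Write $\NN=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and let $\e_1,\dots,\e_n$ be the standard basis of $\mathbb{Z}^n$. For $\mu,\alpha\in\NN^n$, we say that $\mu$ \defn{dominates} $\alpha$ if $\mu_1+\dots+\mu_k\geq\alpha_1+\dots+\alpha_k$ for all $k$.

\subsection{Shifted tableaux}

Let $\Lambda$ be the set of \defn{strict partitions} in $\NN^n$, that is, the weakly decreasing vectors whose nonzero entries are distinct. The number of these entries is $\ell(\lambda)$. The \defn{shifted diagram} of $\lambda\in\Lambda$ is $\SD_\lambda=\{(r,c): r\in[n],\ r\leq c<r+\lambda_r\}$, where $r$ indexes rows and $c$ indexes columns. The shifted diagrams are exactly the finite order ideals of $\{(r,c):r\in[n],\ r\leq c\}$ in the coordinatewise order.

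A \defn{shifted tableau} of shape $\lambda$ will mean a filling of $\SD_\lambda$ by symbols $1'<1<\dots<n'<n$ that weakly increases along rows and columns, with each $k'$ at most once in a row and each $k$ at most once in a column. Primes are allowed on the diagonal. The $k$th entry of its \defn{weight} counts the boxes containing $k'$ or $k$. Two consecutive diagonal entries cannot both lie in $\{k',k\}$, so all entries in row $r$ are at least $r'$. This gives the usual triangularity property:
\begin{itemize}
\item[(T)] The shape of a shifted tableau dominates its weight, and exactly $2^{\ell(\lambda)}$ shifted tableaux have both shape and weight equal to $\lambda$.
\end{itemize}

\subsection{Symmetric polynomials}

Let $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$. The \defn{Schur $Q$-polynomial} $Q_\lambda(x)$ is the sum of $x^{\wt(T)}$ over the shifted tableaux $T$ of shape $\lambda$, and $P_\lambda=2^{-\ell(\lambda)}Q_\lambda$. By (T), the polynomials $Q_\lambda$ for $\lambda\in\Lambda$ are linearly independent.

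Define $q_k(x)$ by $\sum_k q_k(x)t^k=\prod_i\frac{1+x_it}{1-x_it}$, and put $q_\alpha=q_{\alpha_1}\cdots q_{\alpha_n}$. The \defn{Cauchy identity} \cite[Chapter III, (8.13)]{Macdonald} states that
\begin{equation}\label{cauchy-eq}
\sum_{\alpha\in\NN^n}q_\alpha(x)\,y^\alpha=\prod_{i,j\in[n]}\frac{1+x_iy_j}{1-x_iy_j}=\sum_{\lambda\in\Lambda}Q_\lambda(x)P_\lambda(y).
\end{equation}

\section{Crystal operators on words}\label{words-sect}

\subsection{Extended queer crystals}

We will not need the axioms for abstract $\qq_n$-crystals in \cite[\S3]{MT1}, only the following data. A crystal $\cB$ has a weight map $\wt:\cB\to\NN^n$ and operators $e_i,f_i:\cB\to\cB\sqcup\{0\}$ for $i\in\{\bar1,0,1,\dots,n-1\}$, with $f_i(b)=c$ if and only if $e_i(c)=b$ for $b,c\in\cB$. The index $\bar1$ is omitted when $n=1$. All maps are understood to send $0$ to $0$.

A \defn{component} is a connected component of the graph with edges $b\to f_i(b)$, and a \defn{subcrystal} is a union of components. An \defn{isomorphism} is a weight-preserving bijection that commutes with every $f_i$, and hence with every $e_i$. The \defn{character} of a finite crystal is $\ch(\cB)=\sum_{b\in\cB}x^{\wt(b)}$.

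Let $\varepsilon_i(b)$ and $\varphi_i(b)$ count how many times $e_i$ and $f_i$ can be applied to $b$ without reaching $0$. In the \defn{tensor product} of \cite[Thm.~3.14]{MT1}, weights add, $b\otimes0=0\otimes c=0$, and for $i\in[n-1]$ one has
\[
f_i(b\otimes c)=\begin{cases}b\otimes f_i(c)&\text{if }\varepsilon_i(b)<\varphi_i(c)\\ f_i(b)\otimes c&\text{otherwise,}\end{cases}
\qquad
f_0(b\otimes c)=\begin{cases}b\otimes f_0(c)&\text{if }\wt(b)_1=0\\ f_0(b)\otimes c&\text{otherwise,}\end{cases}
\]
\begin{equation}\label{tensor-eq}
f_{\bar1}(b\otimes c)=\begin{cases}
b\otimes f_{\bar1}(c)&\text{if }\wt(b)_1=\wt(b)_2=0\\
f_{\bar1}f_0(b)\otimes e_0(c)&\text{if $\wt(b)_1=1$ and both factors are nonzero}\\
f_{\bar1}e_0(b)\otimes f_0(c)&\text{if $\wt(b)_1=1$ and both factors are nonzero}\\
f_{\bar1}(b)\otimes c&\text{otherwise.}
\end{cases}
\end{equation}
The \defn{standard crystal} $\BB_n^+$ has elements $j$ and $j'$ of weight $\e_j$ for $j\in[n]$. Its edges are $f_i:i\mapsto i+1$ and $f_i:i'\mapsto(i+1)'$ for $i\in[n-1]$, along with $f_{\bar1}=f_1$ and $f_0:1\mapsto1'$. A crystal is \defn{normal} if each of its components is isomorphic to a component of $(\BB_n^+)^{\otimes m}$ for some $m\in\NN$.

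\subsection{Formulas for crystal operators}

It is convenient to record primes separately from letters. A \defn{primed word} is a pair $\bw=(w;p)$ consisting of a word $w\in[n]^m$ and a sequence of \defn{marks} $p\in\{0,1\}^m$, where $p_k=1$ means that $w_k$ is primed. The letters of $\bw$ are those of $w$, and $\wt(\bw)_j=\wt(w)_j$ is the number of letters equal to $j$. Let $\cW(m)$ be the set of primed words of length $m$, with the following operators from \cite[\S4.1]{MT1}.
\begin{itemize}
\item For $i\in[n-1]$, read each $i+1$ as ``('' and each $i$ as ``)'', and pair the matching parentheses. Then $f_i$ changes the last unpaired $i$ to $i+1$, and $e_i$ changes the first unpaired $i+1$ to $i$. The sequence of marks is unchanged.
\item If the first $1$ is unprimed then $f_0$ primes it. If it is primed then $e_0$ unprimes it.
\item If the first letter in $\{1,2\}$ is a $1$, then $f_{\bar1}$ exchanges its mark with that of the next $1$, when there is one, and changes this first letter to $2$. If the first letter in $\{1,2\}$ is a $2$, then $e_{\bar1}$ exchanges its mark with that of the next $1$, when there is one, and changes this first letter to $1$.
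\end{itemize}
In all other cases the operators give $0$. A lone $1$ is unpaired exactly when no $2$ precedes it, so
\begin{equation}\label{lone-eq}
f_{\bar1}(\bw)=f_1(\bw)\ \text{ if }\wt(\bw)_1\leq1,\quand e_{\bar1}(\bw)=e_1(\bw)\ \text{ if }\wt(\bw)_1=0.
\end{equation}

\begin{lemma}\label{concat-lem}
Concatenation is an isomorphism $\cW(k)\otimes\cW(l)\to\cW(k+l)$. In particular, we have $\cW(m)\cong(\BB_n^+)^{\otimes m}$.
\end{lemma}

\begin{proof}
Let $b\in\cW(k)$ and $c\in\cW(l)$. For $f_i$ with $i\in[n-1]$ the claim is the usual signature rule, and for $f_0$ it is immediate. Consider $f_{\bar1}$. If $b$ has no letter in $\{1,2\}$ then both rules act on $c$. If its first such letter is $2$ then both give $0$. Otherwise $f_{\bar1}(bc)=f_{\bar1}(b)c$, except when $b$ has exactly one $1$, $c$ has a $1$, and the first $1$'s of $b$ and $c$ have different marks. These exceptions are the middle two cases of \eqref{tensor-eq}, where reversing both marks is the same as exchanging them. The last assertion follows since $\cW(1)=\BB_n^+$.
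\end{proof}

\subsection{Weyl group action}\label{gl-sect}

For $i\in[n-1]$ let $\sigma_i$ be the map that reverses each string of $f_i$-edges. On words, it replaces the subword $i^r(i+1)^s$ of unpaired letters by $i^s(i+1)^r$, and it leaves the marks alone. An element is \defn{$\gl_n$-highest} or \defn{$\gl_n$-lowest} if it is killed by all $e_i$ or by all $f_i$, respectively, for $i\in[n-1]$.

We use the following classical facts about the $\gl_n$-crystal $[n]^m$; see \cite[\S\S5.5--5.6]{LLT} and \cite[Thms.~3.2, 8.6, and 11.14]{BS}.
\begin{itemize}
\item[(G1)] For $i\in[n-1]$, the operators $e_i$ and $f_i$ preserve the RSK recording tableau of a word, and hence its descent set, when they do not give $0$. If $u$ and $v$ are Knuth equivalent, then $f_i(u)$ and $f_i(v)$ are both $0$ or are Knuth equivalent.
\item[(G2)] There is an action of $S_n$ in which $s_i=(i,i+1)$ acts as $\sigma_i$. It satisfies $\wt(gw)_{g(j)}=\wt(w)_j$.
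\item[(G3)] Each $\gl_n$-component has one highest and one lowest element, and the weight of the former dominates all weights in the component.
\end{itemize}
If $w$ is $\gl_n$-highest and $g\in S_n$, it follows that
\begin{equation}\label{extremal-eq}
e_i(gw)=0\ \text{ if }g^{-1}(i)<g^{-1}(i+1),\quand f_i(gw)=0\ \text{ if }g^{-1}(i)>g^{-1}(i+1).
\end{equation}
Indeed, applying $g^{-1}$ to a nonzero value would give a word of weight $\wt(w)+\e_j-\e_k$ with $j<k$, contrary to (G3). In particular, the longest permutation $w_0\in S_n$ exchanges $\gl_n$-highest and $\gl_n$-lowest elements.

Let $g_i=(s_2s_1)(s_3s_2)\cdots(s_is_{i-1})$ and $h_i=s_1s_2\cdots s_{i-1}$, so that $g_i(i)=h_i(i)=1$ and $g_i(i+1)=2$. On any normal crystal, set
\[
e_{\bar i}=g_i^{-1}e_{\bar1}g_i\ \text{ for }i\in[n-1],\quand e_0^{[i]}=h_i^{-1}e_0h_i\ \text{ for }i\in[n].
\]

\begin{definition}[See \cite{GJKKK,MT1}]
A \defn{$\q_n$-highest weight element} is a $\gl_n$-highest element killed by every $e_{\bar i}$. It is a \defn{$\qq_n$-highest weight element} if it is also killed by every $e_0^{[i]}$.
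\end{definition}

\section{Highest weight elements}\label{highest-sect}

\begin{definition}
A word $w$ is \defn{$j$-strict} if, for each prefix $u$ of $w$ and each $2\leq k\leq j$, either $\wt(u)_k>\wt(u)_{k-1}$ or both numbers are zero. It is \defn{strict} if it is $n$-strict, and then its \defn{shape} is $(\wt(w)_n,\dots,\wt(w)_1)\in\Lambda$. A primed word $(w;p)$ is strict if $w$ is, and has the same shape.
\end{definition}

For example, if $n=3$ then $3323213$ is strict of shape $(4,2,1)$. In general, a strict word describes a way to build a shifted diagram one box at a time, through shifted diagrams, with the letter $j$ adding a box to row $n+1-j$. Strict words are $\gl_n$-lowest, since a word is $\gl_n$-lowest precisely when all of its prefixes have weakly increasing weights.

If $j$ occurs in $w$, define $\pi_j(w)$ to be the position of the first $1$ in $gw$, where $g\in S_n$ is any permutation with $g(j)=1$. The choice of $g$ is immaterial since $\sigma_2,\dots,\sigma_{n-1}$ do not move any $1$. Thus
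\begin{equation}\label{pi-eq}
\pi_{g(j)}(gw)=\pi_j(w)\quad\text{for all }g\in S_n.
\end{equation}
By definition, $e_0^{[j]}$ unprimes the letter in position $\pi_j(w)$ of $(w;p)$. It gives $0$ if that letter is already unprimed or if $j$ does not occur.

\begin{lemma}\label{pi-lem}
If $w$ is $j$-strict and contains $j$, then $\pi_j(w)$ is the position of the first $j$ in $w$.
\end{lemma}

\begin{proof}
This is clear if $j=1$. Let $j>1$ and pair the letters $j-1$ and $j$. Every $j-1$ is paired, and comes after the first $j$. The first $j$ is unpaired, as otherwise the prefix ending at its partner would contain $j-1$ and $j$ equally often. Hence $v=\sigma_{j-1}(w)$ is formed by changing some letters $j$, including the first, to $j-1$. So $v$ is $(j-1)$-strict, and its first $j-1$ is in the position of the first $j$ of $w$. Since $\pi_j(w)=\pi_{j-1}(v)$, the result follows by induction.
\end{proof}

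\begin{proposition}\label{strict-prop}
A primed word $\bw$ is a $\q_n$-highest weight element if and only if $w_0\bw$ is strict. It is a $\qq_n$-highest weight element if and only if, in addition, the first occurrence of each letter in $w_0\bw$ is unprimed.
\end{proposition}

\begin{proof}
Write $\bw=(w;p)$. Both conditions in the first assertion imply that $w$ is $\gl_n$-highest, so we assume this. We claim that $e_{\bar i}(\bw)\neq0$ if and only if $\pi_i(w)$ and $\pi_{i+1}(w)$ are defined and equal.

These two positions are $\pi_1(v)$ and $\pi_2(v)$ for $v=g_iw$. If $v$ has no $2$, then $e_{\bar i}(\bw)=0$ and $\pi_2(v)$ is undefined. Suppose $v$ has a $2$. By \eqref{extremal-eq} we have $e_1(v)=0$, so every $2$ is paired and $\sigma_1$ turns all unpaired $1$'s into $2$'s. Therefore $\pi_2(v)$ is the position of the first paired $1$ in $v$. This equals $\pi_1(v)$ exactly when a $2$ precedes the first $1$, which is the condition for $e_{\bar i}(\bw)\neq0$. This proves the claim.

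Now let $u=w_0w$, which is $\gl_n$-lowest. By the claim and \eqref{pi-eq}, we must show that $u$ is strict if and only if no $j$ has $\pi_j(u)=\pi_{j+1}(u)$. If $u$ is strict then the positions $\pi_j(u)$ are distinct by Lemma~\ref{pi-lem}. If not, let $j<n$ be maximal such that $u$ is $j$-strict. Some prefix of $u$ then contains $j$ and $j+1$ the same positive number of times. Every $j$ in $u$ is paired with an earlier $j+1$, so all letters $j$ and $j+1$ in this prefix are paired. Thus $\sigma_j$ fixes the prefix and only changes some later letters $j+1$ to $j$. The word $\sigma_j(u)$ is therefore $j$-strict, with the same first $j$ as $u$, and Lemma~\ref{pi-lem} gives
\[\pi_{j+1}(u)=\pi_j(\sigma_j(u))=\pi_j(u).\]

The second assertion follows because, when $u$ is strict, $\pi_i(w)=\pi_{n+1-i}(u)$ is the position of the first $n+1-i$ in $u$, and $w_0$ does not change the marks.
\end{proof}

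\begin{corollary}\label{strict-cor}
The following properties hold in the crystals $\cW(m)$.
\begin{enumerate}
\item[(a)] Every component contains a strict word.
\item[(b)] Isomorphisms between subcrystals take strict words to strict words of the same shape.
\item[(c)] Changing the mark on the first occurrence of a letter in a strict word does not change its component.
\end{enumerate}
\end{corollary}

\begin{proof}
The operators $e_i$ and $e_{\bar i}$ for $i\in[n-1]$ lower the sum of the letters. An element that minimizes this sum in its component is therefore $\q_n$-highest, and applying $w_0$ proves (a). Part (b) holds because Proposition~\ref{strict-prop} describes strict words in terms of the crystal operators. For (c), Lemma~\ref{pi-lem} shows that $e_0^{[j]}$ unprimes the first $j$ of a strict word whenever that letter is primed.
\end{proof}

\section{Crystal morphisms}\label{morphisms-sect}

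\subsection{Hook words}

A \defn{hook word} is a word of the form $w_1>\dots>w_t\leq\dots\leq w_k$, and we call $w_t$ its \defn{middle letter}. Let $\cH_k\subseteq\cW(k)$ consist of the hook words in which no letter other than the middle one is primed, with $\cH_0=\cW(0)$.

A nonempty hook word factors in exactly two ways as $DI$, where $D$ is strictly decreasing and $I$ is weakly increasing. Assigning the middle letter to $D$ when it is primed and to $I$ otherwise, we identify $\cH_k$ with the set of all such pairs $(D,I)$ of total length $k$. Its weight generating function is therefore $q_k(x)$.

\begin{lemma}\label{hook-lem}
Every crystal operator sends a hook word, with any marks, to a hook word or to $0$. Moreover, $\cH_k$ is a subcrystal of $\cW(k)$.
\end{lemma}

\begin{proof}
For $i\in[n-1]$, the operators $e_i$ and $f_i$ preserve descents and marks. The operators $e_0$ and $f_0$ affect only the first $1$, which must be the middle letter. Apart from the cases in \eqref{lone-eq}, the nonzero values of $f_{\bar1}$ and $e_{\bar1}$ on hook words are given by the two directions of
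\[ D\,1\,1\,I\ \longleftrightarrow\ D\,2\,1\,I,\]
where $D$ is strictly decreasing with all letters at least $3$, and $I$ is weakly increasing. Both sides are hook words. The marks of the two displayed letters are exchanged, so the middle letter keeps its mark.
\end{proof}

\subsection{Local automorphisms}\label{local-sect}

Let $\tau$ be the involution of $\cW(2)$ that changes the mark on $w_2$ if $w_1\leq w_2$, and on $w_1$ if $w_1>w_2$.

\begin{lemma}\label{tau-lem}
The map $\tau$ is a crystal automorphism.
\end{lemma}

\begin{proof}
It commutes with $f_i$ for $i\in[n-1]$ since these operators preserve descents and marks. It commutes with $f_0$ since it never changes the mark on the first $1$. By \eqref{lone-eq} it remains to consider $f_{\bar1}:(11;pq)\mapsto(21;qp)$, and on both sides $\tau$ changes the mark $q$.
\end{proof}

Define an involution $\theta$ of $\cW(4)$ by fixing all hook words, with any marks, and exchanging the other primed words according to the table below. In each of the three blocks, the marks $pqrs$ of a word $w$ are rearranged as shown to give the marks of its partner $\tilde w$.
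\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
w&\tilde w&\text{condition}&\text{marks of }\tilde w&\text{recording tableaux of $w$ and $\tilde w$}\\ \hline
abdc&adbc&a\leq b\leq c<d&&\\
acdb&acbd&a\leq b<c\leq d&pqsr&123/4\quand 124/3\\
bcda&bcad&a<b\leq c\leq d&&\\ \hline
badc&bdac&a<b\leq c<d&spqr&13/24\quand 12/34\\
cadb&cdab&a\leq b<c\leq d&&\\ \hline
dacb&adcb&a\leq b<c<d&&\\
dbca&bdca&a<b\leq c<d&qprs&13/2/4\quand 12/3/4\\
cbda&cdba&a<b<c\leq d&&
\end{array}
\]
Each of the sixteen patterns describes all words with one given standardization, namely the permutation obtained by setting $(a,b,c,d)=(1,2,3,4)$. These are the sixteen permutations in $S_4$ that are not hook words, so $\theta$ is well defined.

The last column lists RSK recording tableaux by rows. Within a block, each of the first two columns contains all words with the indicated recording tableau, since there are $3$, $2$, and $3$ standard tableaux of the respective shapes. Finally, $w$ and $\tilde w$ always differ by one Knuth relation: $acb\equiv cab$ for $a\leq b<c$, or $bac\equiv bca$ for $a<b\leq c$.

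\begin{proposition}\label{theta-prop}
The map $\theta$ is a crystal automorphism.
\end{proposition}

\begin{proof}
The map preserves weights, and it commutes with the crystal operators on hook words by Lemma~\ref{hook-lem}. As $\theta$ is an involution, it suffices to check that $\theta f_i(\bw)=f_i\theta(\bw)$ when $\bw=(w;pqrs)$ and $w$ is in the first column of the table.

Let $i\in[n-1]$. By (G1), either $f_i(w)=f_i(\tilde w)=0$, or these are Knuth equivalent words in the first and second columns of the block containing $w$. A word is determined by its Knuth class and recording tableau, so in the latter case $f_i(\tilde w)$ is the partner of $f_i(w)$. The marks agree since their rearrangement depends only on the block.

In every row, $a$ is the leftmost smallest letter of both $w$ and $\tilde w$, and $\theta$ carries its mark along with it. This settles the case $i=0$.

Finally let $i=\bar1$. By \eqref{lone-eq} we may assume that $w$ contains two $1$'s, so that $a=b=1$. Only four rows allow this, and they give the following values.
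\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|l}
\bw&\theta(\bw)&f_{\bar1}(\bw)&f_{\bar1}\theta(\bw)&\text{pattern of }f_{\bar1}(\bw)\\ \hline
(11dc;pqrs)&(1d1c;pqsr)&(21dc;qprs)&(2d1c;sqpr)&badc\text{ if }c>1,\ \ cadb\text{ if }c=1\\
(1cd1;pqrs)&(1c1d;pqsr)&(2cd1;sqrp)&(2c1d;sqpr)&bcda\\
(c1d1;pqrs)&(cd11;spqr)&(c2d1;psrq)&(cd21;sprq)&cbda\\
(d1c1;pqrs)&(1dc1;qprs)&(d2c1;psrq)&(2dc1;sprq)&dbca
\end{array}
\]
The third line assumes $c>2$; if $c=2$ there, then $f_{\bar1}$ kills both $\bw$ and $\theta(\bw)$. In each line, the rule for the indicated pattern takes $f_{\bar1}(\bw)$ to $f_{\bar1}\theta(\bw)$, as required.
\end{proof}

By Lemma~\ref{concat-lem}, applying $\tau$ in two consecutive positions, or $\theta$ in four consecutive positions, defines an automorphism of $\cW(m)$.

\subsection{Sorting strict words}

For $\lambda\in\Lambda$, let $L_\lambda=n^{\lambda_1}(n-1)^{\lambda_2}\cdots1^{\lambda_n}$ be the weakly decreasing strict word of shape $\lambda$. Let $\sim$ be the equivalence relation on unprimed words generated by the following exchange of consecutive subwords:
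\begin{equation}\label{move-eq}
z\,b\,c\,a\ \sim\ z\,b\,a\,c\qquad\text{for } z\leq b\text{ and }a<b\leq c.
\end{equation}
This is the effect of $\theta$ in the second row of its table when $z\leq a$, and in the third row when $z>a$.

\begin{lemma}\label{sort-lem}
Any two strict words of the same shape are equivalent under $\sim$.
\end{lemma}

\begin{proof}
Let the shape be $\lambda$, and use induction on the length. Two such words with the same last letter are equivalent by induction. Suppose instead that the last letters are $c=n+1-r$ and $a=n+1-s$, with $r<s$. Then $\lambda-\e_r$ and $\lambda-\e_s$ are in $\Lambda$. So is $\mu=\lambda-\e_r-\e_s$, whose diagram is the intersection of theirs. As $\lambda-\e_r$ is strict and $\lambda_s>0$, we have
\[\mu_{s-1}=(\lambda-\e_r)_{s-1}>\lambda_s=\mu_s+1.\]
Hence $\nu=\mu-\e_{s-1}$ is in $\Lambda$ and $\nu_{s-1}>0$. Let $b=a+1\leq c$, the letter that adds a box to row $s-1$. The words $L_\nu\,bca$ and $L_\nu\,bac$ are both strict of shape $\lambda$. They are related by \eqref{move-eq}, since $L_\nu$ ends in a letter $z\leq b$. Each of our two words has the same last letter as one of these, so is equivalent to it.
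\end{proof}

Let $\cZ_\lambda$ be the set of $2^{\ell(\lambda)}$ primed words $(L_\lambda;p)$ in which only the first occurrence of each letter may be primed. By Corollary~\ref{strict-cor}(c), this set lies in a single component of $\cW(\lambda_1+\dots+\lambda_n)$. We denote this component by $\cC_\lambda$.

\begin{corollary}\label{sort-cor}
If a component of $\cW(m)$ contains a strict word of shape $\lambda$, then it is isomorphic to $\cC_\lambda$.
\end{corollary}

\begin{proof}
By Lemma~\ref{sort-lem}, successive applications of $\theta$ take the given word to some $(L_\lambda;p)$. Applying $\tau$ to two adjacent equal letters changes the mark on the second and nothing else, so we can then move $(L_\lambda;p)$ into $\cZ_\lambda$. The composite automorphism of $\cW(m)$ maps the given component onto $\cC_\lambda$.
\end{proof}

\section{Normal crystals}\label{normal-sect}

\subsection{From strict words to shifted tableaux}

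For $\alpha\in\NN^n$ let $\cH_\alpha=\cH_{\alpha_1}\otimes\dots\otimes\cH_{\alpha_n}$. By Lemmas~\ref{concat-lem} and \ref{hook-lem}, this is a subcrystal of $\cW(\alpha_1+\dots+\alpha_n)$ with character $q_\alpha(x)$.

\begin{lemma}\label{count-lem}
The strict words of shape $\mu$ in $\cH_\alpha$ are in bijection with the shifted tableaux of shape $\mu$ and weight $\alpha$.
\end{lemma}

\begin{proof}
An element of $\cH_\alpha$ amounts to a factorized word $D_1I_1\cdots D_nI_n$, in which $D_k$ is strictly decreasing, $I_k$ is weakly increasing, and $D_kI_k$ has length $\alpha_k$. If this word is strict of shape $\mu$, use it to build $\SD_\mu$, writing $k'$ in the boxes added by $D_k$ and $k$ in those added by $I_k$. The rows and columns of the result are weakly increasing. The boxes from $D_k$ lie in distinct rows. The boxes from $I_k$ arrive in weakly decreasing rows, and hence in strictly increasing columns, since a shifted diagram containing $(r,c)$ contains $(\tilde r,c)$ for all $1\leq\tilde r\leq r$. So the result is a shifted tableau of weight $\alpha$.

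Conversely, given a shifted tableau, list its boxes in order of their entries, taking those containing $k'$ by increasing row and those containing $k$ by increasing column. This list refines the coordinatewise order, so it builds $\SD_\mu$ through shifted diagrams and defines a strict word. The boxes containing $k$ are listed in weakly decreasing rows: entries $k$ at $(r,c)$ and $(\tilde r,\tilde c)$ with $r<\tilde r$ and $c<\tilde c$ would force another $k$ at $(r,\tilde c)$. The word therefore factors as required, and the two constructions are mutually inverse.
\end{proof}

\subsection{Highest weights and characters}

\begin{proposition}\label{unique-prop}
The strict words in $\cC_\lambda$ are precisely the elements of $\cZ_\lambda$.
\end{proposition}

\begin{proof}
We have $\cZ_\lambda\subseteq\cH_\lambda$, and so $\cC_\lambda\subseteq\cH_\lambda$. Suppose $\cC_\lambda$ contains a strict word of shape $\mu$. Then $\mu$ dominates $\lambda$ by Lemma~\ref{count-lem} and (T). On the other hand, $\cC_\lambda\cong\cC_\mu$ by Corollary~\ref{sort-cor}, so $\cC_\mu$ contains a strict word of shape $\lambda$ by Corollary~\ref{strict-cor}(b). Thus $\lambda$ also dominates $\mu$, and $\mu=\lambda$. By Lemma~\ref{count-lem} and (T) again, $\cH_\lambda$ has only $2^{\ell(\lambda)}$ strict words of shape $\lambda$, and $\cZ_\lambda$ accounts for all of them.
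\end{proof}

\begin{proposition}\label{ch-prop}
If $\lambda\in\Lambda$ then $\ch(\cC_\lambda)=Q_\lambda(x)$.
\end{proposition}

\begin{proof}
By Corollaries~\ref{strict-cor} and \ref{sort-cor} and Proposition~\ref{unique-prop}, each component of $\cH_\alpha$ is isomorphic to $\cC_\mu$ for a unique $\mu\in\Lambda$, and then has exactly $2^{\ell(\mu)}$ strict words, all of shape $\mu$. By Lemma~\ref{count-lem}, the number of components isomorphic to $\cC_\mu$ is therefore the coefficient of $y^\alpha$ in $2^{-\ell(\mu)}Q_\mu(y)=P_\mu(y)$. Taking characters and using \eqref{cauchy-eq} gives
\[
\sum_{\mu\in\Lambda}\ch(\cC_\mu)P_\mu(y)=\sum_{\alpha\in\NN^n}q_\alpha(x)\,y^\alpha=\sum_{\mu\in\Lambda}Q_\mu(x)P_\mu(y).
\]
The result follows since the polynomials $P_\mu(y)$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Each $\cC_\lambda$ is connected and normal, and every connected normal crystal is isomorphic to one of these by Lemma~\ref{concat-lem} and Corollaries~\ref{strict-cor}(a) and \ref{sort-cor}. By Propositions~\ref{strict-prop} and \ref{unique-prop}, the only $\qq_n$-highest weight element of $\cC_\lambda$ is $w_0(L_\lambda;0\cdots0)$, which has weight $\lambda$. Together with Proposition~\ref{ch-prop}, this proves (a) and (b).

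A finite normal crystal is a disjoint union of copies of the $\cC_\lambda$. Its character determines the number of copies of each, since the $Q_\lambda$ are linearly independent. As isomorphic crystals have equal characters, (c) follows.
\end{proof}

\begin{remark}
The theorem of Grantcharov et al.\ for $\q_n$-crystals follows by forgetting primes. The $m$th tensor power of the standard $\q_n$-crystal is $[n]^m$, with the operators indexed by $\{\bar1,1,\dots,n-1\}$ acting as above on unprimed words. Each of its components is the image of a component $\cC$ of $\cW(m)$, say with $\cC\cong\cC_\lambda$. The crystal operators give bijections between the fibers in $\cC$ over adjacent words, so all fibers have the same size.

The automorphism in Corollary~\ref{sort-cor} descends to unprimed words, since $\tau$ and $\theta$ do. Hence the image of $\cC$ is isomorphic to that of $\cC_\lambda$. In the latter, $L_\lambda$ is the only strict word, and its fiber is $\cZ_\lambda$. So the image has a unique $\q_n$-highest weight element, of weight $\lambda$, and its character is $2^{-\ell(\lambda)}Q_\lambda=P_\lambda$.
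\end{remark}

\end{document}
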